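\documentclass[11pt]{amsart}

\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\om}{\overline{m}}
\newcommand{\mmm}{{\sc mmm}}

\begin{document}
\title{Unbounded orbits of the mean-median map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean-median map has unbounded orbits. For uncountably many $x$, the orbit of $[0,x,1]$ exceeds a fixed power of $\log n$ infinitely often, although its median sequence converges. Thus the limit of the orbit does not exist for all initial conditions. The proof is a renormalisation scheme which squares the time at each step. We also prove that the limit of the median sequence is locally affine on an open dense subset of its domain, and that infinitely many normal form orbits stabilise. No computer assistance is needed.
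\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}

Let $[x_1,\ldots,x_n]$ be a finite multiset of real numbers, called a \textit{set} for short, and let $\cM_n$ be its median. The \textit{mean-median map} (\mmm) appends the number
\begin{equation}\label{eq:mmm}
x_{n+1}=(n+1)\cM_n-(x_1+\cdots+x_n),
\end{equation}
so that the new mean is the old median. Iteration produces an \textit{orbit} $(x_n)$ and a \textit{median sequence} $(\cM_n)$, and the latter is monotonic \cite{ChamberlandMartelli}. An orbit \textit{stabilises} if it is eventually constant. The map commutes with affine transformations, and most work concerns the initial set $[0,x,1]$, where by symmetry one may take $x\in\left[\frac12,\frac23\right]$. Three conjectures, going back to \cite{ShultzShiflett,ChamberlandMartelli}, have guided the subject.

\begin{conjecture}[Strong terminating conjecture]\label{conj:strong}
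Every orbit stabilises.
\end{conjecture}

\begin{conjecture}[Weak terminating conjecture]\label{conj:weak}
Every median sequence converges.
\end{conjecture}

\begin{conjecture}[Continuity conjecture]\label{conj:continuity}
The limit function of $[0,x,1]$ is continuous.
\end{conjecture}

The limit function has two definitions in the literature. Hoseana and Vivaldi \cite{HV1} use the limit $m(x)$ of the orbit, while Cellarosi and Munday \cite{CellarosiMunday} use the limit of the median sequence, which we denote by $\om(x)$. Since $\cM_n$ is the mean of $x_1,\ldots,x_{n+1}$, we have $\om=m$ wherever the orbit converges.

The conjectures were verified near $x=\frac12$ in \cite{ChamberlandMartelli}. Computer-assisted proofs extended this to $11.75\%$ of the interval $\left[\frac12,\frac23\right]$ in \cite{CellarosiMunday}, and to $13.16\%$ in \cite{HV1}. The latter paper describes the dynamics near \textit{X-points}, where two iterates cross as functions of $x$, and reduces it to a family of \textit{normal form orbits}. Its authors suspected that stabilisation might fail at irrational points, and their data suggested that the intervals of regularity are dense. In \cite{HV2} they constructed large initial sets which take a long time to stabilise. For a modified recursion, the limit function is known to be discontinuous \cite{Hoseana}.

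Our main result is that an orbit of the \mmm\ need not converge, or even be bounded.

\begin{theorem}\label{thm:unbounded}
There are uncountably many $x\in\left(\frac12,\frac23\right)$ for which the median sequence of $[0,x,1]$ converges, while
$$\limsup_{n\to\infty}\frac{x_n}{(\log n)^{1/40}}=\infty.$$
\end{theorem}

Thus conjecture \ref{conj:strong} stays false if stabilisation is weakened to convergence or to boundedness. Moreover $m$ is not defined on the whole interval, so conjecture \ref{conj:continuity} can hold there only for $\om$. For that function we prove the conjecture on a topologically large set.

\begin{theorem}\label{thm:dense}
Let $\mathcal{D}$ be the set of $x\in\left(\frac12,1\right)$ for which the median sequence of $[0,x,1]$ converges. The points near which it converges uniformly to an affine function form an open dense subset of $\mathcal{D}$. Furthermore, if conjecture \ref{conj:strong} holds for a dense set of $x$, such as the rationals, then it holds for an open dense set.
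\end{theorem}

We do not settle conjecture \ref{conj:weak}, the continuity of $\om$ at every point, or conjecture \ref{conj:strong} over $\mathbb{Q}$.

The paper is organised as follows. In section \ref{section:Preliminaries} we rewrite the \mmm\ as a rule for translating the gaps between consecutive points. By this rule, theorem \ref{thm:unbounded} requires the median to cross gaps much longer than $1/n$ at arbitrarily late times $n$. The difficulty is that short gaps reproduce, and cut up the space ahead of the median.

We get round this by combining two known regimes. In the \textit{regular phase} of \cite{HV1} a pair of points reproduces, and in the \textit{quasi-regular phase} of \cite{HV2} an arithmetic progression repeatedly doubles. In section \ref{section:Progressions} we estimate how the second regime amplifies a perturbation. In section \ref{section:Unbounded} we use the amplified perturbation to start a new regular phase inside a gap between two progressions. The resulting cycle can be repeated for ever, and each repetition multiplies the height of the excursions by a factor greater than $1$ (proposition \ref{prop:renormalisation}).

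In section \ref{section:NormalForm} we exhibit infinitely many stabilising normal form orbits, indexed by solutions of a Pell equation (theorem \ref{thm:pell}). In the last section we show that they occur in enough places to give theorem \ref{thm:dense}.

\section{Preliminaries}\label{section:Preliminaries}

Throughout, $x\in\left(\frac12,1\right)$, and $\uplus$ denotes union with multiplicities.

\subsection{States}

A \textit{state} is a pair $(\nu,Z)$, where the \textit{clock} $\nu\geqslant\frac52$ belongs to $\frac12+\mathbb{Z}$ and $Z$ is a set with at least two elements. Let $u\leqslant v$ be the two smallest elements of $Z$. We call $u$ the \textit{front}, and say that the \textit{gap} $[u,v]$ is \textit{crossed} at clock $\nu$. The \textit{image} of this gap is its translate
\begin{equation}\label{eq:image}
\bigl[u+\nu(v-u),\;v+\nu(v-u)\bigr].
\end{equation}
The next state has clock $\nu+1$, and its set is obtained from $Z$ by replacing $u$ with the two points \eqref{eq:image}. The following lemma is a form of the reproduction rule of \cite{HV2}.

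\begin{lemma}\label{lemma:states}
Let $Z_\nu$ consist of the $\nu+\frac12$ largest among the terms $x_1,\ldots,x_{2\nu-1}$ of the orbit of $[0,x,1]$. Then the states $(\nu,Z_\nu)$ evolve by the above rule, starting from $Z_{5/2}=[x,3x-1,1]$. The gap crossed at clock $\nu$ is $[\cM_{2\nu-2},\cM_{2\nu}]$, its midpoint is $\cM_{2\nu-1}$, and its image is $[x_{2\nu},x_{2\nu+1}]$.
\end{lemma}

\begin{proof}
We have $x_4=3x-1$, so $\cM_3=x=\min Z_{5/2}$. Suppose that $\cM_{2\nu-2}=u$, where $u\leqslant v$ are the smallest elements of $Z_\nu$. These are the central elements of $[x_1,\ldots,x_{2\nu-1}]$, so $\cM_{2\nu-1}=\frac12(u+v)$. By \eqref{eq:mmm}, $x_{n+1}=(n+1)\cM_n-n\cM_{n-1}$ for $n\geqslant4$. This gives $x_{2\nu}=u+\nu(v-u)\geqslant v$, hence $\cM_{2\nu}=v$, hence $x_{2\nu+1}=v+\nu(v-u)$. So $Z_{\nu+1}$ is as claimed, and its minimum is $\cM_{2\nu}$.
\end{proof}

The rule commutes with increasing affine changes of coordinate, and points lying above the gaps being crossed have no effect on it. An orbit stabilises if and only if a gap of length zero is crossed. Each element of $Z_\nu$ is a continuous function of $x$ with finitely many affine pieces.

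For odd $t\geqslant5$, the \textit{normal form orbit of order $t$} of \cite[section 6]{HV1} is the sequence of images generated by the state $\left(\frac t2,[0,1]\right)$.

\subsection{The regular phase}

Given a clock $a$, put
\begin{equation}\label{eq:pq}
p_i:=ia+i(i-1),\qquad q_i:=p_i+(a+2i)^2,\qquad q_i':=q_i+a+2i-1,
\end{equation}
and $Q_J:=[q_0,q_0',\ldots,q_{J-1},q_{J-1}']$. Notice that
\begin{equation}\label{eq:Q}
q_0=a^2,\qquad q_{i+1}-q_i'=4(a+2i)+5,\qquad (a+2i)^2=a^2+4p_i+4i,\qquad Q_J\subset\tfrac14+\tfrac12\mathbb{Z}.
\end{equation}
The next lemma restates the regular phase of \cite[section 6]{HV1}.

\begin{lemma}\label{lemma:regular}
If neither $a^2$ nor any element of $Z'$ is less than $p_J+1$, then $(a,[0,1]\uplus Z')$ evolves into $(a+2J,[p_J,p_J+1]\uplus Q_J\uplus Z')$.
\end{lemma}

\begin{proof}
For $i<J$, the gap $[p_i,p_i+1]$ is crossed at clock $a+2i$ and has image $[p_{i+1},p_{i+1}+1]$. Next the gap $[p_i+1,p_{i+1}]$, of length $a+2i-1$, is crossed at clock $a+2i+1$ and has image $[q_i,q_i']$.
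\end{proof}

\subsection{Triples and channels}

A state $(a,Z)$ is a \textit{triple} with \textit{ratio} $r>1$ and \textit{clearance} $\Lambda>1$ if an increasing affine map takes $Z$ to $[0,1,r]\uplus Z'$, where no element of $Z'$ is less than $\Lambda r$. Its \textit{width} is the distance from the smallest to the third smallest element of $Z$.

A \textit{channel} with clock $a$ and clearance $\Lambda$ is an interval of initial conditions $x$ on which $(a,Z_a)$ is a triple with clearance $\Lambda$, whose ratio takes every value in $[a-1,\infty)$. The ratio is continuous in $x$. Hence every compact interval of its values is the exact image of some compact subinterval, a fact we use without comment.

\begin{lemma}\label{lemma:channel}
The interval $\left(\frac12,\frac23\right)$ contains a channel with clock $\frac92$ and clearance $\frac32$. A channel with clock $a\geqslant\frac92$ and clearance $\frac32$ contains, for every $k\geqslant1$, a channel with clock $a+2k$ and clearance $\frac12(a+2k-3)$.
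\end{lemma}

\begin{proof}
Take a channel with clock $a$ and clearance $\Lambda$, and suppose that
$$\Lambda':=\min\{1,\Lambda-1\}\,(a-1)>1.$$
Restrict to a subinterval on which $r=a-\epsilon$, where $\epsilon$ ranges over $(0,1/a]$. After the gaps $[0,1]$ and $[1,r]$ have been crossed, the set consists of $r$, $a$, $a+1$, the elements of $Z'$, and two points not less than $r+a(r-1)\geqslant2r$. Since $r/(1+\epsilon)\geqslant a-1$, this is a triple with clearance $\Lambda'$. Its ratio $1+1/\epsilon$ ranges over $[a+1,\infty)$. So we have found a channel with clock $a+2$ and clearance $\Lambda'$.

Iterating gives the second assertion. For the first, note that $\left(\frac12,\frac23\right)$ is a channel with clock $\frac52$, ratio $(1-x)/(2x-1)$, and arbitrary clearance.
\end{proof}

\section{Perturbed arithmetic progressions}\label{section:Progressions}

Fix a clock $b$ and real numbers $s_0$ and $\epsilon$. Define the \textit{blocks}
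$$B_j=\bigl(y^{(j)}_i\bigr)_{0\leqslant i\leqslant2^j+1},\qquad j\geqslant0,$$
by $B_0:=(s_0,s_0+1,s_0+2+\epsilon)$ and
\begin{equation}\label{eq:blocks}
y^{(j+1)}_{2i+\kappa}:=y^{(j)}_{i+\kappa}+(b_j+i)\bigl(y^{(j)}_{i+1}-y^{(j)}_i\bigr),\qquad 0\leqslant i\leqslant2^j,\quad\kappa\in\{0,1\},
\end{equation}
where
\begin{equation}\label{eq:bs}
b_j:=b+2^j+2j-1,\qquad s_j:=s_0+jb+2^j+j^2-2j-1.
\end{equation}
Thus $b_{j+1}=b_j+2^j+2$ and $s_{j+1}=s_j+b_j$.

Suppose that the gaps of $B_0$ are crossed starting at clock $b$. As long as the blocks are increasing and no other point interferes, the $i$-th gap of $B_j$ is crossed at clock $b_j+i$, and the images of these gaps form $B_{j+1}$. The gap between $B_j$ and $B_{j+1}$, which we call a \textit{hole}, is crossed at clock $b_{j+1}-1$.

For $\epsilon=0$ we have $y_i^{(j)}=s_j+i$, and the hole after $B_j$ has length $b+2j-2$. This is the quasi-regular phase of \cite{HV2}. In general we may write
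$$y^{(j)}_i=s_j+i+\epsilon\,\eta^{(j)}_i,\qquad d^{(j)}_i:=\eta^{(j)}_{i+1}-\eta^{(j)}_i,$$
where $\eta_i^{(j)}$ does not depend on $\epsilon$. Its size is governed by the increasing function
$$P_j(\sigma):=\prod_{l=0}^{j-1}\bigl(b_l+2^l\sigma\bigr),\qquad 0\leqslant\sigma\leqslant2.$$
Since $b_l\geqslant\max\{b,2^l\}$, we have
\begin{equation}\label{eq:logderivative}
0\leqslant P_j'/P_j\leqslant\min\{j,\,2^j/b\}.
\end{equation}

\begin{lemma}\label{lemma:deviation}
Let $b\to\infty$ and $h=o(b)$. Uniformly in $j\leqslant h$ and in $i$,
$$\bigl|d_i^{(j)}\bigr|\leqslant(1+o(1))P_j(i/2^j)\qquad\text{and}\qquad\bigl|\eta_i^{(j)}\bigr|\leqslant(1+o(1))P_j(i/2^j).$$
Moreover, $\bigl|\eta_i^{(j)}\bigr|\sim P_j(i/2^j)$ if $i\equiv2,3\pmod4$.
\end{lemma}

\begin{proof}
We have $\eta^{(0)}=(0,0,1)$ and $d^{(0)}=(0,1)$, and \eqref{eq:blocks} gives
\begin{gather}
d^{(j+1)}_{2i}=d^{(j)}_i,\qquad d^{(j+1)}_{2i+1}=(b_j+i+1)\,d^{(j)}_{i+1}-(b_j+i)\,d^{(j)}_i,\label{eq:d}\\
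\eta^{(j+1)}_{2i+\kappa}=\eta^{(j)}_{i+\kappa}+(b_j+i)\,d^{(j)}_i.\label{eq:eta}
\end{gather}
We use two facts. First, $P_{j+1}(i/2^j)=(b_j+i)P_j(i/2^j)$, where $b_j+i\geqslant b$. Second, by \eqref{eq:logderivative}, moving the argument by at most $2^{-j}$ changes $P_j$ and $P_{j+1}$ by a factor $1+O(1/b)$.

We claim that
$$\bigl|d_i^{(j)}\bigr|=\bigl(1+O(j/b)\bigr)P_j(i/2^j)\quad(i\text{ odd}),\qquad\bigl|d_i^{(j)}\bigr|\leqslant\frac2b\,P_j(i/2^j)\quad(i\text{ even}).$$
This holds for $j=0$. Assume it for $j$. The first equation in \eqref{eq:d} gives the claim for even indices at level $j+1$. In the second equation, exactly one of $i$ and $i+1$ is odd. The corresponding term has modulus $P_{j+1}\bigl((2i+1)/2^{j+1}\bigr)$ up to the relative error at level $j$ and a factor $1+O(1/b)$. The other term is smaller by a factor $O(1/b)$. So the relative error grows by $O(1/b)$, with an absolute constant, and the claim follows.

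Now apply induction to \eqref{eq:eta}, with $P_{j+1}$ evaluated at $(2i+\kappa)/2^{j+1}$. The first term on the right is $O(P_{j+1}/b)$. The second is $O(P_{j+1}/b)$ if $i$ is even, and has modulus $(1+o(1))P_{j+1}$ if $i$ is odd. The latter case is precisely $2i+\kappa\equiv2,3\pmod4$.
\end{proof}

\section{Unbounded orbits}\label{section:Unbounded}

\subsection{Renormalisation}

The following proposition describes one cycle of the construction.

\begin{proposition}\label{prop:renormalisation}
Let $N$ be a sufficiently large integer, and let $a$ be a clock with $|a-2^N|\leqslant2^{2N/3}$. There are two disjoint compact intervals $R\subset[0.19a^2,0.21a^2]$, and for each of them a clock $a'$ with $|a'-2^{2N}|\leqslant2^{4N/3}$, with the following property.

Every triple with clock $a$, clearance $6.05$, ratio $r\in R$ and width $\omega$ evolves into a triple with clock $a'$, clearance $6.05$, ratio $r'$ and width $\omega'$, where:
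\begin{enumerate}
\item[i)] $r'$ is a continuous function of $r$ alone, and takes every value in $[0.19a'^2,0.21a'^2]$;
\item[ii)] $a'\omega'\geqslant1.02\,a\omega$ and $\omega'\leqslant\frac12\omega$;
\item[iii)] between the clocks $a$ and $a'$ the front advances by at most $6.05\,\omega$, and the image of some crossed gap is displaced from that gap by at least $a\omega$.
\end{enumerate}
\end{proposition}

In outline, the triple runs through a regular phase until the reproducing pair meets the third point and forms a block $B_0$. The blocks then double until one of them overruns the point $q_0$, which cuts from it a piece of length about $\frac14$. The perturbation $\epsilon$ steers the image of this piece to the very end of the block. This creates a new short gap, followed by a hole.

\begin{proof}
All asymptotic notation refers to $N\to\infty$, with absolute constants. We normalise the set to be $[0,1,r]\uplus Z'$, so that $\omega=r$. Put $h:=2N-1$, so that $2^h\sim\frac12a^2$.

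\medskip\noindent\textsc{Step 1}: \textit{The length of the regular phase}. For an integer $0\leqslant J\leqslant a$, apply the definitions of section \ref{section:Progressions} with $b:=a+2J$ and $s_0:=p_J$, and put
$$e:=s_h+2^h+1,\qquad D:=a^2+\tfrac14\bigl(b_h+a^2-s_h\bigr)-e.$$
Thus $e$ is the unperturbed last point of $B_h$. By \eqref{eq:bs},
$$s_h=p_J+2^h+O(Na),\qquad b_h=2^h+O(a),\qquad D=\tfrac14a^2-\tfrac54p_J+o(a^2).$$
Increasing $J$ by $1$ increases $s_h$ and $e$ by $b+2h$, and decreases $D$ by $\frac54(b+2h)-\frac12$. Let $J_0$ be the largest $J$ with $D\geqslant a$. For $J\leqslant J_0$ with $J_0-J=O(1)$, we obtain
\begin{equation}\label{eq:sizes}
a\leqslant D=O(a),\qquad p_J\sim\tfrac15a^2,\qquad b\sim\tfrac{3}{\sqrt5}a,\qquad s_h\sim\tfrac7{10}a^2,\qquad e\sim\tfrac65a^2.
\end{equation}

We impose two further conditions on $J$. As $s_h\in\frac12\mathbb{Z}$, there is a unique integer $k$ with $|s_h+k-a^2|=\frac14$. Increasing $J$ by $4$ increases $s_h$ by $4a+8J+8h+12$, which is an integer congruent to $2$ modulo $4$. Hence there is a residue class of $J$ modulo $8$ on which
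\begin{equation}\label{eq:residue}
k\equiv2,3\pmod4.
\end{equation}
Successive values of $e$ along this class differ by $\bigl(24/\sqrt5+o(1)\bigr)a$.

Next consider the points $q_i'$ within $O(a)$ of $e$. By \eqref{eq:pq}--\eqref{eq:Q} they satisfy $a+2i\sim\frac15\sqrt{29}\,a$. In particular $i<J$, and successive points differ by $\bigl(\sqrt{29}+o(1)\bigr)a$. As $24/\sqrt{145}$ is irrational, a bounded number of consecutive multiples of $24/\sqrt5$ is $10^{-4}$-dense modulo $\sqrt{29}$. So there are two values of $J$ which satisfy \eqref{eq:sizes} and \eqref{eq:residue}, and for which some point $c=q_i'$ of $Q_J$ satisfies
\begin{equation}\label{eq:c}
0.205a\leqslant c-e\leqslant0.206a.
\end{equation}
Fix either value. The neighbours of $c$ in $Q_J$ are at distances asymptotic to $\frac15\sqrt{29}\,a$ below it and $\frac45\sqrt{29}\,a$ above it. Therefore
\begin{equation}\label{eq:conly}
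c\text{ is the only element of }Q_J\text{ between }e-\tfrac12a\text{ and }e+4a.
\end{equation}

\medskip\noindent\textsc{Step 2}: \textit{The perturbation}. We take $r=p_J+2+\epsilon$. Write $y_i$, $\eta_i$, $d_i$, $P$ for $y_i^{(h)}$, $\eta_i^{(h)}$, $d_i^{(h)}$, $P_h$, and let $y_*$ be the last point of $B_h$. Put
$$\sigma_0:=k/2^h\sim\tfrac35,\qquad\nu_*:=b_h+k\sim\tfrac45a^2.$$
We need three estimates:
\begin{equation}\label{eq:P}
\frac{P(1+2^{-h})}{P(\sigma_0)}=O\bigl(a^{2/5}\bigr),\qquad\frac{P(1/2)}{P(\sigma_0)}=o(1),\qquad\frac{P\bigl(\sigma_0+O(a^{-1/2})\bigr)}{P(\sigma_0)}=1+o(1).
\end{equation}
In the first quotient, the $l$-th factor is at most $1+2^l/b$, so the factors with $l<N$ have a bounded product. Each of the other $N-1$ factors is at most $1.3<2^{2/5}$, because $b_l\geqslant2^l$. In the second quotient all factors are at most $1$, and those with $l\geqslant N$ are at most $0.98$, because then $b_l\leqslant3\cdot2^l$. The third estimate follows from \eqref{eq:logderivative}.

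By \eqref{eq:residue} and lemma \ref{lemma:deviation}, $|\eta_k|\sim P(\sigma_0)$. For $0\leqslant\delta\leqslant2D/\nu_*$, choose $\epsilon=\pm\delta/\eta_k$, with the sign for which
$$|y_k-q_0|=\tfrac14-\delta.$$
Then
\begin{equation}\label{eq:epsilon}
|\epsilon|P(\sigma_0)=(1+o(1))\,\delta=O(1/a).
\end{equation}
By lemma \ref{lemma:deviation}, \eqref{eq:logderivative} and \eqref{eq:P}, every point of $B_0,\ldots,B_h$ is within $O(a^{-3/5})$ of its unperturbed position.

Define
$$v:=\max\{y_k,q_0\}+\nu_*\bigl(\tfrac14-\delta\bigr),\qquad\gamma:=v-y_*.$$
The number $\gamma$ is an affine function of $\delta$, and $\gamma=D-\nu_*\delta+O(1)$. As $\delta$ runs through its range, $\gamma$ passes from $D+O(1)$ to $-D+O(1)$. From now on we restrict $\delta$ to the interval on which $0<\gamma\leqslant\frac1{10}$. There,
\begin{equation}\label{eq:shift}
\nu_*\delta=D+O(1).
\end{equation}

\medskip\noindent\textsc{Step 3}: \textit{The evolution}. By lemma \ref{lemma:regular}, the set at clock $b$ is $B_0\uplus Q_J\uplus Z'$. The elements of $Q_J$ are at least $a^2$, and those of $Z'$ are at least $6.05r\sim1.21a^2$. Each hole has length at least $b-3$, so its image lies above $p_J+b(b-3)\sim2a^2$. Since $s_h\sim\frac7{10}a^2$, none of these points interferes with the crossing of $B_0,\ldots,B_{h-1}$ and of the holes after them. Hence the front is $y_0$ at clock $b_h$, and the elements of the set below $e+2a$ all belong to $B_h$ or to $Q_J$.

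The elements of $Q_J$ are at least $a-1$ apart, and belong to $\frac14+\frac12\mathbb{Z}$. Each one lying below $e$ therefore cuts a gap of $B_h$ into a \textit{short piece} and a \textit{long piece}, of lengths $\frac14+o(1)$ and $\frac34+o(1)$. The first short piece has endpoints $y_k$ and $q_0$.

We claim that the gaps crossed until the front reaches $y_*$ are those of $B_h$, subdivided by $Q_J$ and by the single further point $v-\frac14+\delta$. Given the claim up to that stage, the first short piece is crossed at clock $\nu_*$. Its image is then $\left[v-\frac14+\delta,v\right]$, whose lower endpoint lies in the last gap of $B_h$. By induction on the clock, it suffices to show that the images of all the other gaps lie above
$$E:=e+1.249a.$$
There are four cases.

\smallskip\noindent(a) \textit{An uncut gap $[y_i,y_{i+1}]$}. It is crossed at clock at least $b_h+i$. By lemma \ref{lemma:deviation}, its image lies above
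$$s_{h+1}+2i-1-O(a^2)\,|\epsilon|P(i/2^h).$$
By \eqref{eq:P} and \eqref{eq:epsilon}, the last term is $o(a)$ if $i\leqslant a^{3/2}$. Otherwise it is $O(a^{7/5})$, which is less than $2i$. Since $s_{h+1}=e+b+2h-2>e+1.34a$, the image lies above $E$.

\smallskip\noindent(b) \textit{A short piece other than the first}. Let $y_i$ be its endpoint in $B_h$, so that $\Delta:=i-k\geqslant a-2$. It is crossed at clock at least $b_h+i$, and has length at least $\frac14-|\epsilon\eta_i|$. Since $a^2+\frac14\nu_*=e+D+O(1)$, its image lies above
$$e+D+\tfrac54\Delta-(b_h+i)|\epsilon\eta_i|-O(1).$$
If $\Delta\leqslant a^{3/2}$, then lemma \ref{lemma:deviation} and \eqref{eq:P}--\eqref{eq:shift} give
$$(b_h+i)|\epsilon\eta_i|\leqslant(1+o(1))\,\nu_*\delta=D+o(a).$$
Otherwise this term is $O(a^{7/5})=o(\Delta)$. In both cases the image lies above $e+\frac54a-o(a)>E$.

\smallskip\noindent(c) \textit{A long piece}. It lies above $a^2-1$, and is crossed at clock at least $\nu_*-1$. Its image lies above $\bigl(\frac85-o(1)\bigr)a^2>E$.

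\smallskip\noindent(d) \textit{A piece of the last gap of $B_h$}. By \eqref{eq:conly} there are just two such pieces, and both have length at least $\frac1{10}$. Their images lie above $e-2+\frac1{10}b_h>E$.

\smallskip\noindent This proves the claim.

\medskip\noindent\textsc{Step 4}: \textit{The new triple}. The front reaches $y_*$ at the clock
$$a':=b_h+2^h+2+\#\{q\in Q_J:q<e\}=2^{2N}+O(a),$$
which does not depend on $\delta$. By step 3 and \eqref{eq:conly}, the three smallest elements are then $y_*$, $y_*+\gamma$ and $c$, and all the others exceed $E$. The new width is $\omega'=c-e+o(1)$. As $6.05\cdot0.206<1.249$, the inequalities \eqref{eq:c} show that this is a triple with clearance $6.05$.

The new ratio $r'=\omega'/\gamma$ is continuous in $\delta$. It is $O(a)$ when $\gamma=\frac1{10}$, and tends to infinity as $\gamma\to0$. So it takes every value in $[0.19a'^2,0.21a'^2]$ on some compact interval of values of $\delta$. Let $R$ be the corresponding interval of values of $r$. It lies within $o(1)$ of $p_J+2$, so the two choices of $J$ give disjoint intervals. This proves i).

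For ii), we have $a\omega\sim0.2a^3$ and $a'\omega'\geqslant(0.205-o(1))a^3$, while $\omega'/\omega=O(1/a)$. For iii), the front advances by $y_*\sim6\omega$. The hole before $B_h$ has length asymptotic to $b$, and is crossed at clock $b_h-1\sim\frac12a^2$. Its image is therefore displaced by more than $\frac12a^3>a\omega$.
\end{proof}

\subsection{Proof of theorem \ref{thm:unbounded}}

Fix a large $N$. By lemma \ref{lemma:channel}, the interval $\left(\frac12,\frac23\right)$ contains a channel with clearance $6.05$ and clock $a_0$, where $|a_0-2^N|\leqslant2$. In it choose a compact interval $I_0$ on which the ratio takes every value in $[0.19a_0^2,0.21a_0^2]$.

Suppose that on a compact interval $I_j$ the state at clock $a_j$ is a triple with clearance $6.05$, whose ratio takes every value in $[0.19a_j^2,0.21a_j^2]$. Suppose also that $a_j$ satisfies the hypothesis of proposition \ref{prop:renormalisation}, with $2^jN$ in place of $N$. Choose one of the two intervals $R$, and let $I_{j+1}\subset I_j$ be a compact interval which the ratio maps onto $R$. Then $I_{j+1}$ and $a_{j+1}:=a_j'$ satisfy the same assumptions for $j+1$.

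The two choices give disjoint intervals $I_{j+1}$. Hence uncountably many points $x$ lie in the intersection of some nested sequence $(I_j)$ of this kind. Fix such a point, and let $\omega_j$ be the width at clock $a_j$.

By parts ii) and iii) of the proposition, the total advance of the front is at most $6.05\sum_j\omega_j<\infty$. So the median sequence converges. On the other hand, the front is positive, so by the same two parts and lemma \ref{lemma:states} there is an index $n\leqslant2a_{j+1}$ with
$$x_n\geqslant a_j\omega_j\geqslant1.02^j\,a_0\omega_0.$$
Since $\log(2a_{j+1})=O(2^j)$ and $1.02>2^{1/40}$, the theorem follows.\qed

\section{The normal form}\label{section:NormalForm}

Hoseana and Vivaldi conjectured that every normal form orbit stabilises, and checked this for $t\leqslant999$ \cite[sections 6 and 7]{HV1}. We need an infinite supply of stabilising orbits. Let $m_t$ denote the limit of the normal form orbit of order $t$, and $\tau_t$ the index from which it is constant.

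\begin{theorem}\label{thm:pell}
Let $t$ be odd and sufficiently large, and suppose that
\begin{equation}\label{eq:pell}
(5J-2)^2-5(t-J)^2=19
\end{equation}
for some positive integer $J$. Then the normal form orbit of order $t$ stabilises, with
$$m_t=\tfrac14\bigl(t^2+6t+24J+75\bigr)\qquad\text{and}\qquad\tau_t=t+4J+34.$$
There are infinitely many such $t$ in each of the classes $1$ and $3$ modulo $4$.
\end{theorem}

In particular, the lower bounds for $m_t$ and $\tau_t$ in \cite[section 6]{HV1}, which are asymptotic to $t^2/4$ and $t\sqrt5$, are asymptotically attained.

\begin{proof}
Write $U:=5J-2$ and $V:=t-J$. The solutions $(U,V)=(8,3)$ and $(208,93)$ of $U^2-5V^2=19$ give $t=5$ and $t=135$. The substitution
$$(U,V)\mapsto(161U+360V,\;72U+161V)$$
preserves $U^2-5V^2$, the class of $U$ modulo $20$, and that of $V$ modulo $4$. So it preserves the integrality of $J$ and the class of $t$ modulo $4$. This proves the last assertion.

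Now let $a:=t/2$ and $b:=a+2J$. Equation \eqref{eq:pell} says that $p_J=q_0+\frac34$, whence $b\sim a\sqrt5$ by \eqref{eq:Q}. Apply lemma \ref{lemma:regular} with $J-1$ in place of $J$, and then cross the gaps $[p_{J-1},p_{J-1}+1]$ and $[p_{J-1}+1,q_0]$. The clock is now $b$.

Change coordinate by $y\mapsto4(y-q_0)$. For large $t$, the elements below $13b$ are $0$, $3$, $7$, and the points $q_0'$, $q_1$, $q_1'$, which become
$$S_1\sim\frac{4b}{\sqrt5}\approx1.79b,\qquad S_2\sim\frac{20b}{\sqrt5}\approx8.94b,\qquad S_3\sim\frac{24b}{\sqrt5}\approx10.73b.$$
The evolution continues as follows.
$$
\begin{array}{c|c|c}
\text{clock}&\text{gap}&\text{image}\\\hline
b&[0,3]&[3b,\,3b+3]\\
b+1&[3,7]&[4b+7,\,4b+11]\\
b+4&[3b,\,3b+3]&[6b+12,\,6b+15]\\
b+6&[4b+7,\,4b+11]&[8b+31,\,8b+35]\\
b+8&[6b+12,\,6b+15]&[9b+36,\,9b+39]\\
b+10&[8b+31,\,8b+35]&[12b+71,\,12b+75]\\
b+13&[9b+36,\,9b+39]&[12b+75,\,12b+78]\\
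b+16&[12b+71,\,12b+75]&[16b+135,\,16b+139]
\end{array}
$$
The front is at $S_1$, $S_2$, $S_3$ at the clocks $b+3$, $b+12$, $b+15$, respectively. The gaps omitted from the table have length at least $b/20$, so their images lie above $13b$.

The point $12b+75$ has been produced twice, so a gap of length zero is crossed at clock $b+17$. Thus $\tau_t=2b+34$ and $m_t=a^2+\frac14(12b+75)$.
\end{proof}

\section{Regularity of the limit function}\label{section:Regularity}

Call an open interval of initial conditions \textit{tame} if the median sequence converges on it uniformly to an affine function, and either all or none of its orbits stabilise.

\begin{lemma}\label{lemma:tame}
Every channel with clock at least $\frac92$ and clearance $\frac32$ contains a tame interval.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:channel}, it contains a channel with clock $t/2$, for some $t$ as in theorem \ref{thm:pell}. On a subinterval the ratio exceeds $m_t$. There the state follows the normal form orbit, and stabilises at a fixed clock. The limit therefore has finitely many affine pieces, and the interior of any one of them is tame.
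\end{proof}

\begin{proposition}\label{prop:tame}
If the orbit stabilises at $x=\xi\in\left(\frac12,1\right)$, then every neighbourhood of $\xi$ contains a tame interval.
\end{proposition}

\begin{proof}
Let $\nu$ be the first clock at which a gap of length zero is crossed for $x=\xi$. Then $\nu>\frac52$, and the image of the preceding gap provides an element of $Z_\nu$ strictly above the front.

For $x=\xi+s$ with $s>0$ small, the earlier gaps have positive length, and the elements of $Z_\nu$ are affine in $s$. Let $z$ be the front. Group the elements according to whether their value at $s=0$ is the smallest, the second smallest, or larger. This gives
$$Z_\nu=z+s\bigl(C\uplus(\rho+F)\uplus Z'\bigr).$$
Here $C$ and $F$ are fixed sets with minimum $0$, and $|C|\geqslant2$. The number $s\rho$ is affine in $s$ and has a positive limit at $s=0$, so $\rho$ takes all large values as $s\to0$. Finally, no element of $Z'$ is less than $\lambda\rho$, for some constant $\lambda>1$.

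We work in the rescaled coordinate. Let $w_0\leqslant w_1\leqslant\cdots$ be the successive fronts in the evolution of $(\nu,C)$, and put $g_l:=w_{l+1}-w_l$.

\medskip\noindent\textsc{Case I}: \textit{$(w_l)$ is bounded}. For all large $\rho$, only the elements generated by $C$ are ever reached. The fronts are $z+sw_l$, so a right neighbourhood of $\xi$ is tame.

\medskip
In the remaining cases $(w_l)$ is unbounded. Then every point generated by $(\nu,C)$ eventually becomes the front, and none is repeated.

\medskip\noindent\textsc{Case II}: \textit{$0$ is repeated in $F$}. For large $l$ and $w_l<\rho<w_{l+1}$, the orbit stabilises at $z+s\rho$, at a fixed clock. This gives a tame interval.

\medskip\noindent\textsc{Case III}: $F=[0]$. The image of a gap contains a later gap which is no longer. Hence $g_l\leqslant g_0$ for infinitely many $l$, and so
$$g_l\leqslant\tfrac23(\lambda-1)w_l$$
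for arbitrarily large $l$. If such an $l$ has $g_{l+1}<\frac12g_l$, then $l+1$ satisfies the same inequality. This cannot go on for ever, because $(w_l)$ is unbounded. So we may also assume that $g_{l+1}\geqslant\frac12g_l$.

Put $a:=\nu+l$, and let $\rho=w_l+\gamma$ with $0<\gamma\leqslant g_l/(a-1)$. At clock $a$ the three smallest elements are $w_l$, $\rho$, $w_{l+1}$. All the others are at least
$$\min\{w_{l+2},\lambda w_l\}\geqslant w_l+\tfrac32g_l.$$
The ratio $g_l/\gamma$ ranges over $[a-1,\infty)$. So we have channels with clearance $\frac32$ arbitrarily close to $\xi$, and lemma \ref{lemma:tame} applies.

\medskip\noindent\textsc{Case IV}: \textit{the second smallest element $f$ of $F$ is positive}. We have $g_l\neq f$ for arbitrarily large $l$. Otherwise, all late fronts would lie in one coset of $f\mathbb{Z}$, whereas the image of a gap of length $f$ is displaced by a half-odd multiple of $f$.

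For such a large $l$, let $\xi'$ be the initial condition at which $\rho=w_l$. Its first gap of length zero is crossed at clock $\nu+l$. The next value above the front is $\min\{w_{l+1},\rho+f\}$. As $g_l\neq f$, this value is attained either by the single point $w_{l+1}$, or by the copies of $\rho+f$, which coincide for all nearby $x$. Thus the set $F$ associated to $\xi'$ consists of zeros, and $\xi'$ falls under one of the cases I--III. Since $\xi'$ can be taken arbitrarily close to $\xi$, the proof is complete.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:dense}]
Openness is clear. Let $\xi\in\mathcal{D}$, and let $I\subset\left(\frac12,1\right)$ be an open interval containing $\xi$. We show that $I$ contains a tame interval. By proposition \ref{prop:tame}, we may assume that no orbit in $I$ stabilises.

Then the three smallest elements of $Z_\nu$ are distinct for every $\nu$ and every $x\in I$. If $Z_\nu$ consists of affine functions on $I$, its two smallest elements are therefore given by the same two functions throughout $I$. Hence $Z_{\nu+1}$ consists of affine functions too. By induction, the length of each crossed gap is a positive affine function on $I$.

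Such a function is bounded on $I$ by its value at $\xi$ times $|I|/\operatorname{dist}(\xi,\partial I)$. The lengths are summable at $\xi$, so they are uniformly summable on $I$. Thus $I$ itself is tame, and the first assertion is proved.

If the stabilising initial conditions are dense, then by proposition \ref{prop:tame} so is the union of the tame intervals. Each tame interval contains a stabilising point, and hence consists of such points. This proves the second assertion.
\end{proof}

\end{document}
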